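\documentclass[11pt]{amsart}
\usepackage{amssymb,bm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\co}{\mathcal O}
\newcommand{\kk}{{\bm k}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
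\newcommand{\fd}{\mathfrak d}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\Pet}{\mathrm{Pet}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Low}{\mathsf L}
\newcommand{\wsum}{\sideset{}{'}\sum}

\title[Central derivatives and unitary arithmetic theta lifts]
{Central derivative formulas for unitary arithmetic theta lifts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short proof of the two Gross--Zagier type formulas of Bruinier,
Howard, Kudla, Rapoport and Yang, which express the degrees of an arithmetic
theta lift along small and big CM cycles as central derivatives. The lift is
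written as a combination of special divisors in which the constant terms and
the self-intersection terms cancel. Consequently no height of a CM point has to
be computed, and the Chowla--Selberg formula is not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

Throughout, $n\ge 3$ is an integer and $\kk\subset\C$ is an imaginary quadratic
field whose discriminant $-D$ is odd. Its quadratic character is $\chi_\kk$. On
the upper half-plane $\mathcal H$ we write $\tau=u+iv$, $q=e^{2\pi i\tau}$ and
$d\mu=v^{-2}du\,dv$.


\subsection{Arithmetic theta lifts}

Choose self-dual hermitian $\co_\kk$-lattices $\fa_0$ and $\fa$ of signatures
$(1,0)$ and $(n-1,1)$. To these, Bruinier, Howard, Kudla, Rapoport and Yang
\cite{I} attach a regular model $\cS=\cS_{\mathrm{Kra}}$ over $\co_\kk$ of a
unitary Shimura variety, a toroidal compactification $\cS^*$, and classes
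\[
\widehat\cZ(m)=\widehat\cZ^{\mathrm{tot}}_{\mathrm{Kra}}(m)
\in\widehat{\mathrm{Ch}}^1_\C(\cS^*),\qquad m\ge0.
\]
By \cite[Theorem B]{I}, the series $\widehat\phi=\sum_{m\ge0}\widehat\cZ(m)q^m$
lies in $M_n(\Gamma_0(D),\chi_\kk^n)\otimes\widehat{\mathrm{Ch}}^1_\C(\cS^*)$.
This is what gives a meaning to the \emph{arithmetic theta lift}
\[
\widehat\theta(g)=\langle\widehat\phi,g\rangle_\Pet
=\int_{\Gamma_0(D)\backslash\mathcal H}\overline g\,\widehat\phi\,v^n\,d\mu
\]
of a cusp form $g\in S_n(\Gamma_0(D),\chi_\kk^n)$.

The lattice $L=\Hom_{\co_\kk}(\fa_0,\fa)$ carries the quadratic form
$Q(x)=\langle x,x\rangle$. Let $L'$ be its $\Z$-dual, let $\omega_L$ be the
Weil representation of $\SL_2(\Z)$ on the space $S_L$ of functions on $L'/L$,
and let $\phi_0$ be the characteristic function of the zero coset. The analytic
side of the theorems involves the induced form
\[
\tilde g=\sum_{\gamma\in\Gamma_0(D)\backslash\SL_2(\Z)}
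(g|_n\gamma)\cdot\overline{\omega_L(\gamma^{-1})\phi_0}
\in S_n(\overline\omega_L).
\]
If $H:\mathcal H\to S_L^\vee$ has moderate growth and transforms with weight
$n$ under $\omega_L^\vee$, and $\{\cdot,\cdot\}$ is the pairing of $S_L$ with
its dual, we put
\begin{equation}\label{pet}
\langle H,\tilde g\rangle_\Pet
=\int_{\SL_2(\Z)\backslash\mathcal H}\{\overline{\tilde g},H\}\,v^n\,d\mu .
\end{equation}


\subsection{Central derivatives along the small CM cycle}

Suppose that $\fa=\fa_1\oplus\fb$, with self-dual summands of signatures
$(0,1)$ and $(n-1,0)$. This splitting determines the \emph{small CM cycle}
$\cY_{\mathrm{sm}}\to\cS$, recalled in \S\ref{ss:cycles}. The positive definite
lattice $\Lambda=\Hom_{\co_\kk}(\fa_0,\fb)$ has the theta series
\[
\theta_\Lambda=\sum_mR_\Lambda(m)q^m,\qquad
R_\Lambda(m)(\phi)=\sum_{x\in\Lambda',\ Q(x)=m}\phi(x).
\]
Its convolution with $\tilde g=\sum_m\tilde c(m)q^m$ is the continuation of
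\[
L(\tilde g,\theta_\Lambda,s)=\Gamma\Big(\frac s2+n-1\Big)\sum_{m>0}
\frac{\{\overline{\tilde c(m)},R_\Lambda(m)\}}{(4\pi m)^{\frac s2+n-1}}.
\]
For a CM cycle $\cY$, regarded as an $\co_\kk$-stack, we write $[\,-:\cY]$ for
the arithmetic degree along $\cY$, and
$\deg_\C(\cY)=\sum_{y\in\cY(\C)}|\Aut(y)|^{-1}$.

\begin{bigtheorem}[\cite{II}]\label{thmA}
For every $g\in S_n(\Gamma_0(D),\chi_\kk^n)$,
\[
[\widehat\theta(g):\cY_{\mathrm{sm}}]
=-\deg_\C(\cY_{\mathrm{sm}})\cdot L'(\tilde g,\theta_\Lambda,0).
\]
\end{bigtheorem}


\subsection{Central derivatives along the big CM cycle}

Suppose instead that $F$ is a totally real field of degree $n$, that
$E=\kk\otimes_\Q F$, and that the action of $\co_\kk$ on $\fa$ is extended to
$\co_E$ in such a way that the adjoint of $a$ is $\overline a$. These data
determine a CM type of signature $(n-1,1)$ and the \emph{big CM cycle}
$\cY_{\mathrm{big}}\to\cS$; see \S\ref{ss:cycles}. They also determine an
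incoherent Hilbert Eisenstein series of weight one with values in $S_L^\vee$,
recalled in \S\ref{ss:eis}. Let $\cE(s)$ be its restriction to the diagonal.

\begin{bigtheorem}[\cite{II}]\label{thmB}
If $F$ has odd discriminant prime to $D$, then for every
$g\in S_n(\Gamma_0(D),\chi_\kk^n)$,
\[
[\widehat\theta(g):\cY_{\mathrm{big}}]
=-\frac1n\deg_\C(\cY_{\mathrm{big}})\cdot
\frac{d}{ds}\langle\cE(s),\tilde g\rangle_\Pet\Big|_{s=0}.
\]
\end{bigtheorem}

These are the two main results of \cite{II}, with their original hypotheses.
Both are cases of Theorem \ref{thm:main} below. The further results of
\cite{II} on Colmez's conjecture are neither used nor reproved here.


\subsection{The method}

In \cite{II}, Theorem \ref{thmA} is deduced from the main theorem of
\cite{BHY}, whose proof depends on the Chowla--Selberg formula.
Theorem \ref{thmB} is proved separately. It combines the lengths and point
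counts of \cite{Ho1}, the Fourier coefficients of \cite{Ya}, the CM value
formula of \cite{BKY}, and a class number formula for
$\deg_\C(\cY_{\mathrm{big}})$. Each of the two proofs also has to evaluate
three further quantities: the degree of the tautological bundle along the
cycle, the intersection of the cycle with the exceptional divisor of $\cS$, and
the constant term of the derivative of an Eisenstein series.

The starting point of this paper is that these three quantities are irrelevant.
Let $r(m)$ be the number of vectors of norm $m$ in $\Lambda$. Modular forms of
weights $n$, $n-1$ and $0$ are linearly independent, and so one can write
\[
\widehat\theta(g)=\sum_{m>0}c_m\widehat\cZ(m)
\qquad\text{with}\qquad\sum_{m>0}c_mr(m)=0.
\]
The class $\widehat\cZ(0)$ does not occur. The improper part of the
intersection with $\widehat\cZ(m)$ and the constant term of the Eisenstein
series both contribute multiples of $r(m)$, and therefore drop out. For the big
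cycle the same applies with $\Lambda=0$.

What remains is Stokes' theorem and a local comparison of a length with the
derivative of a Whittaker function. We prove both halves of this comparison
directly, for the two cycles at once. Points are never counted, because the
Siegel--Weil formula matches the averages that occur.

From the earlier papers we take only the constructions that enter the
statements. These are the moduli spaces, the CM cycles as proper \'etale
stacks, the special divisors as Cartier divisors with their Green functions,
and the modularity of $\widehat\phi$. The other tools are classical: the
analytic theory of Eisenstein series, the Siegel--Weil formula for binary
forms, and the Dieudonn\'e and deformation theory of abelian varieties. No
intersection formula, length formula or CM value formula is quoted.


\subsection{Relation to earlier work}

Separating terms by weight goes back to Yuan and Zhang \cite[Lemma 6.1]{YZ},
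and Guo \cite{Guo} has recently applied their lemma to small CM cycles on
unitary Shimura varieties. Those authors use it to determine the height of a CM
point, whereas Proposition \ref{prop:choice} uses weights to discard that
height. Cancellation of the total multiplicity of an improper intersection also
occurs in work of Ehlen \cite[\S4]{Eh}.

The remaining steps are short forms of known arguments. The section constructed
in Proposition \ref{prop:intersection} is that of Bruinier, Howard and Yang
\cite{BHY}. The lengths in Proposition \ref{prop:local} are due to Gross
\cite{Gr} and Howard \cite{Ho1}, and the inductive use of obstructions follows
\cite[\S2]{AGHM}. Proposition \ref{prop:finite} is a theorem of Kudla, Rapoport
and Yang \cite{KRY} and of Howard \cite{Ho1}. Sankaran \cite{Sa} has shown how
to obtain such identities from the Siegel--Weil formula without counting
points; he quotes the local Whittaker functions from \cite{Ya}, which we
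replace by a symmetry argument. The use of Stokes' theorem is the method of
Kudla, Schofer, Bruinier and Yang \cite{Ku,Sch,BY,BKY}. Ehlen and Sankaran
\cite{ES} give a refinement of \cite{BHY} in terms of Kudla's Green functions.


\section{CM cycles and special divisors}

In this section we compute $[\widehat\cZ(m):\cY]$ for $m>0$, up to a multiple
of $r(m)$.


\subsection{The two CM cycles}\label{ss:cycles}

In the \emph{small case} put $F=\Q$. In the \emph{big case} put $\fa_1=\fa$ and
$\fb=0$, and assume the hypothesis of Theorem \ref{thmB}. In either case let
$d=[F:\Q]$, let $\fd_F$ be the different of $F$, and set
\[
E=\kk\otimes F,\qquad M=\Hom_{\co_\kk}(\fa_0,\fa_1),\qquad
\Lambda=\Hom_{\co_\kk}(\fa_0,\fb).
\]
Then $\co_E=\co_\kk\otimes\co_F$, the field $E$ is unramified at $2$, and the
primes of $F$ that ramify in $E$ are those dividing $D$. We have
$L=M\oplus\Lambda$, and for $m\in\Q$ we put
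$r(m)=\#\{\lambda\in\Lambda:Q(\lambda)=m\}$.

The $\co_E$-module $M$ has rank one, and its hermitian form is the trace to
$\kk$ of a unique $E$-hermitian form. Let $\sQ$ be the associated $F$-valued
quadratic form, so that $Q=\Tr_{F/\Q}\sQ$. The same notation is used for the
other hermitian $\co_E$-modules below. By self-duality, the value of $\sQ$ on a
local generator of $M$ is a local generator of $\fd_F^{-1}$.

Identify the reflex field with $E$ by the conjugate of the special embedding of
\cite{II}. The CM type $\Phi$ is then obtained from the set of $\kk$-embeddings
$E\to E^{\mathrm{alg}}$ by replacing the identity with complex conjugation. The
cycle $\cY$, small or big, is the proper \'etale $\co_E$-stack that classifies
triples $(A_0,A_1,B)$ as follows.
\begin{itemize}
\item They are principally polarized abelian schemes of dimensions $1$, $d$,
$n-d$, with actions of $\co_\kk$, $\co_E$, $\co_\kk$ on which the Rosati
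involutions induce conjugation.
\item The action on $\Lie(A_0)$ and $\Lie(B)$ is through the structure map, and
$\Lie(A_1)$ satisfies the determinant condition for $\Phi$.
\item The sheaf $\underline\Hom_{\co_\kk}(A_0,B)$ is \'etale locally isometric
to $\Lambda$. At geometric points of characteristic $0$, the hermitian
$\co_E$-module $\Hom_{\co_\kk}(T_lA_0,T_lA_1)$ is isometric to $M\otimes\Z_l$
for every prime $l$.
\end{itemize}
Under the morphism $\pi:\cY\to\cS$ the universal pair $(A_0,A)$ pulls back to
$(A_0,A_1\times B)$. The boundary of $\cS^*$ does not meet the cycle and will
be ignored.

Let $\sigma_1,\dots,\sigma_d$ be the $\kk$-embeddings $E\to\C$. Denote by
$\cY_j$ the fiber of $\cY$ at $\sigma_j$, so that $\cY(\C)=\bigsqcup_j\cY_j$,
and by $\cY_\fq$ the geometric fiber at a prime $\fq\subset\co_E$. A primed sum
over points is weighted by $|\Aut(y)|^{-1}$. As $\cY$ is proper and \'etale,
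all fibers have the same mass
\[
\nu=\wsum_{y\in\cY_j}1=\wsum_{y\in\cY_\fq}1=\frac1d\deg_\C(\cY).
\]
The arithmetic degree of a metrized line bundle on $\cY$ with a generically
nonzero section $s$ is
\[
\sum_\fq\log\Nm(\fq)\wsum_{y\in\cY_\fq}\ord_y(s)
-\wsum_{y\in\cY(\C)}\log\|s\|_y^2 .
\]

To each point $y$ we attach a hermitian $\co_E$-module
\[
M_y=\begin{cases}
\Hom_{\co_\kk}\big(H_1(A_{0,y},\Z),H_1(A_{1,y},\Z)\big)&\text{if }y\in\cY_j,\\
\Hom_{\co_\kk}(A_{0,y},A_{1,y})&\text{if }y\in\cY_\fq.
\end{cases}
\]
For $y\in\cY_j$ it is isometric to $M$ at all finite places, negative at
$\sigma_j$, and positive at the other archimedean places.


\subsection{Obstructions}\label{ss:ob}

Write $\Fil(A)$ for the kernel of $H_1^\dR(A)\to\Lie(A)$. We use two standard
facts \cite{Me,MM,BBM}. They hold for abelian schemes, and for $p$-divisible
groups when $p$ is nilpotent on the base.
\begin{enumerate}
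\item[(a)] Let $A_0$ and $A$ be defined over $T$, and let $x:A_0\to A$ be
defined modulo an ideal $\cI\subset\co_T$ of square zero. The de Rham
realization of $x$ has a functorial lift
$\tilde x:H_1^\dR(A_0)\to H_1^\dR(A)$, compatible with base change. The
homomorphism $x$ lifts to $T$ if and only if the induced map
\[
\ob(x):\Fil(A_0)\to\cI\otimes\Lie(A)
\]
is zero. In characteristic $0$ the lift $\tilde x$ is given by parallel
transport for the Gauss--Manin connection.
\item[(b)] Let $W=W(\overline\F_p)$, and let $S$ be an Artinian local
$W$-algebra with residue field $\overline\F_p$, whose maximal ideal has divided
powers compatible with those on $pW$. For $A$ over $S$, the module $H_1^\dR(A)$
is functorially the base change to $S$ of the covariant Dieudonn\'e module of
the special fiber.
\end{enumerate}


\subsection{Lattices and lengths}

Fix $y\in\cY_\fq$, and let $\fp\subset\co_F$ and $p\in\Z$ be the primes below
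$\fq$. The completed strict local ring $(R,\fm)$ of $\cY$ at $y$ is that of
$\co_E$ at $\fq$. Let $\F$ be its residue field, $W=W(\F)$, and $R_k=R/\fm^k$.
Write $\iota:\co_E\to R$ for the structure map, and
$\overline\iota(a)=\iota(\overline a)$. For $x\in M_y$, let $\ell(x)$ be the
supremum of the $k$ such that $x$ lifts to $R_k$.

\begin{proposition}\label{prop:local}
If $\fp$ splits in $E$ then $M_y=0$. Otherwise the following hold.
\begin{enumerate}
\item The module $M_y$ is totally positive definite of rank one, and is
isometric to $M$ at every prime of $F$ other than $\fp$. At $\fp$, the lattices
$M$ and $M_y$ span the two different hermitian lines, and each consists of all
vectors of its line with $\sQ(x)\in\fd_F^{-1}\co_{F,\fp}$.
\item Every nonzero $x\in M_y$ satisfies
\[
\ell(x)\log\Nm(\fq)=\big(1+\ord_\fp(\sQ(x)\fd_F)\big)\log\Nm(\fp).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
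\emph{Step 1: the Dieudonn\'e modules.}
The ring $\co_E\otimes W$ is a product of discrete valuation rings, indexed by
the ring maps $\kappa:\co_E\to\F$. The Frobenius $\sigma$ of $W$ permutes the
factors, with one cycle for each prime of $E$ above $p$. Define $\kappa^+$ by
$\ord_{\kappa^+}=\ord_\kappa\circ\sigma^{-1}$, and let $\kappa_0$ and
$\overline\kappa_0$ be the reductions of $\iota$ and $\overline\iota$.

The covariant Dieudonn\'e modules of $A_{0,y}$ and $A_{1,y}$ are free of rank
one over $\co_\kk\otimes W$ and $\co_E\otimes W$. Choose generators $e_0,e_1$
and write $Ve_i=b_ie_i$. The cokernel of $V$ is the Lie algebra. Hence
$\ord_\kappa(b_0)$ is the number of $\kk$-embeddings of $E$ that reduce to
$\kappa$, and $\ord_\kappa(b_1)$ is the number of elements of $\Phi$ that do.
An element of
\[
N=\Hom_{\co_\kk}(A_{0,y}[p^\infty],A_{1,y}[p^\infty])
\]
is a map $e_0\mapsto\zeta e_1$ with $\zeta\in\co_E\otimes W$ and
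$b_0\zeta=b_1\sigma^{-1}(\zeta)$. On any cycle where $\zeta\ne0$ this gives
\begin{equation}\label{val}
\ord_\kappa(\zeta)-\ord_{\kappa^+}(\zeta)
=\bm 1_{\kappa=\overline\kappa_0}-\bm 1_{\kappa=\kappa_0}.
\end{equation}
Conversely, every solution of \eqref{val} in nonnegative integers comes from
some $\zeta$, since by Lang's theorem every unit has the form
$\varepsilon/\sigma^{-1}(\varepsilon)$.

If $\fp$ splits, then $\kappa_0$ and $\overline\kappa_0$ lie on different
cycles, and \eqref{val} has no solution on these. Thus $N_\fq=0$. As $M_y$ is
projective over $\co_E$ and $M_y\otimes\Z_p\subset N$, we get $M_y=0$.

Assume from now on that $\fp$ is not split. Then $N$ is free of rank one over
$\co_E\otimes\Z_p$, and the coordinate $\zeta_0$ of a generator $x_0$ gives the
least nonnegative solution of \eqref{val}. It is a unit away from $\fq$. If
$\fp$ is ramified, then $\kappa_0=\overline\kappa_0$ and $\zeta_0$ is a unit at
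$\fq$ too. If $\fp$ is inert, conjugation rotates the cycle of $\fq$ by a half
turn, and $\zeta_0$ has valuation $1$ on the half
$\kappa_0^+,\dots,\overline\kappa_0$ and valuation $0$ on the other half. Put
$\delta=\sqrt{-D}$, and extend $\overline\iota$ to a $W$-linear map
$\co_E\otimes W\to R$. In both cases
\begin{equation}\label{uniformizer}
\delta\cdot\overline\iota(\zeta_0)\ \text{ is a uniformizer of }R.
\end{equation}
The polarizations are principal, so the hermitian form on all
$\co_\kk\otimes W$-linear maps between the Dieudonn\'e modules is perfect.
Therefore $\sQ(x_0)$ is $\zeta_0\overline\zeta_0$ times a generator of
$\fd_F^{-1}\otimes W$, and
\begin{equation}\label{norm}
\ord_\fp(\sQ(x_0)\fd_F)=
\begin{cases}1&\text{if $\fp$ is inert,}\\0&\text{if $\fp$ is ramified.}\end{cases}
\end{equation}

\emph{Step 2: the obstruction.}
Over $R$ we have $\Lie(A_1)=\mathfrak l\oplus\mathfrak l'$, where $\co_E$ acts
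on the line $\mathfrak l$ through $\overline\iota$ and $\co_\kk$ acts on
$\mathfrak l'$ through $\iota$. To see this, use the idempotents of
$\co_\kk\otimes R$ if $p\nmid D$, and those of $\co_F\otimes R$ if $p\mid D$.
Put $t=(1+\delta)/2$ and $\epsilon=1\otimes t-t\otimes1\in\co_\kk\otimes R$.
Then $\Fil(A_0)=\epsilon H_1^\dR(A_0)$, while $\epsilon$ kills $\mathfrak l'$
and acts on $\mathfrak l$ as $\delta$. All obstructions therefore take values
in the summand $\mathfrak l$, and so
\begin{equation}\label{linear}
\ob(ax)=\overline\iota(a)\,\ob(x)\qquad\text{for }a\in\co_E\otimes\Z_p.
\end{equation}
Taking for $a$ an idempotent, we see that the components of $N$ away from $\fq$
lift to every $R_k$, and hence to $R$.

\emph{Step 3: proof of (1).}
The prime $p$ is not split in $\kk$, so $A_{0,y}$ is supersingular. The element
$x_0$ induces an isogeny
$\co_E\otimes_{\co_\kk}A_{0,y}[p^\infty]\to A_{1,y}[p^\infty]$, so $A_{1,y}$ is
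supersingular as well. By Tate's theorem, $M_y\otimes\Z_l$ is the full module
of $\co_\kk$-linear maps of $l$-divisible groups, for every prime $l$. For
$l\neq p$ it is isometric to $M\otimes\Z_l$ by specialization. Away from $\fq$
the above isogeny is an isomorphism, and it lifts to $R$ by Step 2. On the Tate
modules of the generic fiber it then gives a generator with the same value of
$\sQ$. This settles the primes above $p$ other than $\fp$.

The form on $M_y$ is totally positive by positivity of the Rosati involution,
whereas $M$ is negative at exactly one place. The product formula shows that
they span different lines at $\fp$. The description of the lattices at $\fp$
follows from the self-duality of $M$ and from \eqref{norm}.

\emph{Step 4: proof of (2).}
By the Serre--Tate theorem we may compute $\ell$ in $N$, where it depends only
on the component at $\fq$, up to units. Let $\varpi\in\co_E$ be a uniformizer
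at $\fq$, and put $\ell_j=\ell(\varpi^jx_0)$. In view of \eqref{norm}, we must
show that $\ell_j=j+1$.

If $x$ lifts to $R_k$, its obstruction over $R_{k+1}$ is killed by $\fm$, and
so $\varpi x$ lifts to $R_{k+1}$ by \eqref{linear}. Thus $\ell_0\geq1$ and
$\ell_{j+1}\ge\ell_j+1$.

The maximal ideal of $R_3$ has divided powers compatible with those on $pW$.
This is clear if $R=W$. Otherwise $p$ is odd and $p\in\fm^2$, and we may take
$a^{[2]}=a^2/2$ and $a^{[k]}=0$ for $k\ge3$. If $\varpi x_0$ lifted to $R_3$,
then by \S\ref{ss:ob}(b) the vector $\epsilon\varpi\zeta_0e_1$ would map to
zero in $\Lie(A_1)\otimes R_3$. Its image is
$\delta\,\overline\iota(\varpi\zeta_0)$ times a generator of
$\mathfrak l\otimes R_3$, which is nonzero by \eqref{uniformizer}. Hence
$\ell_1=2$ and $\ell_0=1$.

Finally, suppose that $\ell_j=k\ge2$. The kernel of $R_{k+2}\to R_k$ has square
zero, and for this thickening $\ob(\varpi^jx_0)$ has valuation exactly $k$. By
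\eqref{linear}, $\ob(\varpi^{j+1}x_0)$ has valuation exactly $k+1$, and so
$\ell_{j+1}=k+1$.
\end{proof}


\subsection{The Green functions}

For $m>0$ let $f_m$ be the unique harmonic Maass form of weight $2-n$ for
$\omega_L$ such that
\[
f_m(\tau)=\phi_0\,q^{-m}+\ct(f_m)+O(e^{-\varepsilon v})\qquad(v\to\infty)
\]
for some $\ct(f_m)\in S_L$ and $\varepsilon>0$. Its values are invariant under
the orthogonal group $\Delta$ of $L'/L$. With
$\Low=-2iv^2\partial/\partial\overline\tau$, the function
$\xi(f_m)=v^{-n}\overline{\Low f_m}$ lies in $S_n(\overline\omega_L)$. See
\cite[\S3]{BF} and \cite[Lemma 3.10]{BHY}.

At $z\in\cS(\C)$ the lattice $L_z=\Hom_{\co_\kk}(H_1(A_0,\Z),H_1(A,\Z))$ is
everywhere locally isometric to $L$. The vectors of $L_z\otimes\R$ that respect
the Hodge filtrations form the orthogonal complement of a negative complex
line. Let $x_z$ be the projection of $x$ to that line. For $\Delta$-invariant
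$\phi\in S_L$ put
\[
\theta(\tau,z)(\phi)=v\sum_{x\in L_z'}\phi(x)\,q^{Q(x)}e^{-4\pi v|Q(x_z)|}.
\]
Let $\mathcal F_T$ be the standard fundamental domain of $\SL_2(\Z)$, cut off
at $v=T$. The Green function $\Theta_m(z)$ of $\widehat\cZ(m)$ is the constant
term at $s=0$ of
$\lim_{T\to\infty}\int_{\mathcal F_T}\{f_m,\theta(\tau,z)\}v^{-s}d\mu$; see
\cite[\S7.2]{I}.

Let $z$ vary in a small uniformizing ball around $y\in\cY_j$, and identify
$L_z$ with $L_y=M_y\oplus\Lambda$. The negative line at $y$ is
$M_y\otimes_{\co_F,\sigma_j}\R$, so the vectors of $L_y'$ orthogonal to it are
those of $\Lambda'$. In the region $v\ge1$ integrate first over $u$, as in the
proof of \cite[Theorem 6.2]{Bo}. Apart from the terms $x=0$ and
$x=\lambda\in\Lambda$ with $Q(\lambda)=m$, the result decays exponentially in
$v$, uniformly in $z$. Thus, as $T\to\infty$,
\begin{multline}\label{truncated}
\int_{\mathcal F_T}\{f_m,\theta(\tau,z)\}\,d\mu
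=G_m(z)+\ct(f_m)(0)\log T\\
+\sum_{\lambda\in\Lambda,\ Q(\lambda)=m}
\int_1^Te^{-4\pi v|Q(\lambda_z)|}\frac{dv}v+o(1)
\end{multline}
with $G_m$ continuous on the ball. Since
$\int_1^\infty e^{-tv}dv/v=-\log(e^\gamma t)+o(1)$ as $t\to0$, where $\gamma$
is Euler's constant, we obtain
\begin{equation}\label{limit}
G_m(y)=\lim_{z\to y}\Big(\Theta_m(z)+\sum_{\lambda\in\Lambda,\ Q(\lambda)=m}
\log\big(4\pi e^\gamma|Q(\lambda_z)|\big)\Big),
\end{equation}
the limit being taken off the singular locus of $\Theta_m$.


\subsection{A preliminary intersection formula}

For totally positive $\alpha\in F$, written $\alpha\gg0$, define
\[
I(\alpha)=\sum_\fq\log\Nm(\fq)\wsum_{y\in\cY_\fq}\
\sum_{x\in M_y,\ \sQ(x)=\alpha}\ell(x).
\]

\begin{proposition}\label{prop:intersection}
There is a constant $C$ such that, for all $m>0$,
\[
[\widehat\cZ(m):\cY]=C\,r(m)+\sum_{\alpha\gg0}I(\alpha)\,r(m-\Tr\alpha)
+\wsum_{y\in\cY(\C)}G_m(y).
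\]
\end{proposition}

\begin{proof}
Let $y$ be a geometric point of $\cY$. Over the strict local ring of $\cS$ at
$\pi(y)$, the divisor underlying $\widehat\cZ(m)$ is
\[
\cZ(m)=\sum_{x\in\Hom_{\co_\kk}(A_{0,y},A_y),\ Q(x)=m}\cZ(x),
\]
where $\cZ(x)$ is the closed subscheme over which $x$ extends. Its ideal
$\cI_x$ is invertible \cite[Proposition 3.2.3]{Ho2}. Write $x=x_1+\lambda$,
with $x_1:A_{0,y}\to A_{1,y}$ and $\lambda\in\Lambda$. The component $\lambda$
extends along $\cY$. If $x_1\ne0$, then $y$ has positive characteristic and
$\cZ(x)$ pulls back to a divisor of multiplicity $\ell(x_1)$. Summed over all
$y$, these multiplicities give the middle term of the formula. In the big case
there are no other $x$, and the proof is complete.

In the small case there remain the $r(m)$ divisors $\cZ(\lambda)$, which
contain the image of $\cY$ near $y$. Apply \S\ref{ss:ob}(a) to the ideal
$\cI_\lambda/\cI_\lambda^2$. The coordinates of $\ob(\lambda)$ generate this
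ideal, because $\lambda$ extends no further than $\cZ(\lambda)$. On $\cY$ we
therefore get a nowhere vanishing $\co_\kk$-linear map
\[
\Fil(A_0)\to\pi^*\cI_\lambda\otimes\big(\Lie(A_1)\oplus\Lie(B)\big).
\]
Its second component is zero, since $\co_\kk$ acts on $\Fil(A_0)$ and $\Lie(B)$
through conjugate characters and $\cY$ is flat over $\Z$. So $\ob(\lambda)$
trivializes $\pi^*\cI_\lambda\otimes\cN$, where
\[
\cN=\Fil(A_0)^{-1}\otimes\Lie(A_1)
\]
is independent of $\lambda$. Multiply the sections $\ob(\lambda)^{-1}$ by the
canonical sections of $\pi^*\cI_x^{-1}$ for $x_1\ne0$. The product involves no
choices and is compatible with passage to the generic point, where only the
$\lambda$ survive. Hence it defines a global section $s_m$ of
$\pi^*\co(\cZ(m))\otimes\cN^{-r(m)}$, whose divisor gives the middle term.

It remains to compute the norm of $s_m$ at $y\in\cY(\C)$. On a ball around $y$,
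each $x\in L_y\otimes\R$ induces a holomorphic map from $\Fil(A_0)$ to the line
in $\Lie(A)$ on which $\kk$ acts by conjugation. Write this map as $t_x\eta$,
where $\eta$ is a fixed frame extending a basis of $\cN_y$. By
\S\ref{ss:ob}(a), $t_\lambda\eta$ reduces to $\ob(\lambda)$ modulo
$\cI_\lambda^2$, and so $t_\lambda$ is a local equation for $\cZ(\lambda)$. For
fixed $z$, both $|t_x(z)|^2$ and $|Q(x_z)|$ are hermitian forms of rank one in
$x$, and they have the same kernel. Therefore
\[
4\pi e^\gamma|Q(x_z)|=b(z)\,|t_x(z)|^2
\]
for a continuous function $b>0$ independent of $x$. Metrize $\cN$ by
$\|\eta\|_y^2=b(y)$. Then $-\log\|s_m\|_y^2$ is the right hand side of
\eqref{limit}. The proposition follows, with $C$ the arithmetic degree of
$\cN$.
\end{proof}


\section{CM cycles and derivatives of Eisenstein series}

In this section we relate the last two terms of
Proposition \ref{prop:intersection} to the derivative of one Eisenstein series.


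\subsection{The incoherent Eisenstein series}\label{ss:eis}

Let $\psi$ be the standard additive character of $\A/\Q$, composed with
$\Tr_{F/\Q}$. Given a hermitian line over $\A_E$ and a Schwartz function
$\varphi$ on it, the Weil representation $\omega$ of $\SL_2(\A_F)$ defines an
Eisenstein series
\[
\sum_{\gamma\in P(F)\backslash\SL_2(F)}
(\omega(\gamma h)\varphi)(0)\,|a(\gamma h)|^s,\qquad h\in\SL_2(\A_F).
\]
Here $P$ is the upper triangular subgroup, and $a(h)$ is the upper left entry
of the $P$-component in the Iwasawa decomposition relative to
$\SL_2(\widehat\co_F)\times\mathrm{SO}(2)^d$. We always take Gaussians at the
archimedean places, and regard the series as a function of
$\vec\tau\in\mathcal H^d$. It has weight $1$ where the line is positive and
weight $-1$ where it is negative. It is holomorphic at $s=0$, and its
derivatives in $s$ have moderate growth.

Take the line that is $M\otimes\A_f$ at the finite places and is positive at
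every archimedean place. With finite component $\phi\in S_M$, this gives the
series $\cE(\vec\tau,s,\phi)$. Its restriction to the diagonal is an
$S_M^\vee$-valued function $\cE(\tau,s)$ of weight $d$ for $\omega_M^\vee$. In
the big case this is the series of \cite[\S4.3]{II}, which occurs in
Theorem \ref{thmB}. Write
\[
\cE'(\vec\tau,0,\phi_0)=\sum_{\alpha\in F}a(\alpha,\vec v)\,q^\alpha,
\qquad q^\alpha=e^{2\pi i\sum_j\sigma_j(\alpha)\tau_j}.
\]


\subsection{Averages over the fibers}

Let $E^1$ be the norm one torus of $E/F$. The Siegel--Weil formula says that,
for a hermitian line defined over $E$, the value of the Eisenstein series at
$s=0$ is twice the average of the theta series
\[
\sum_x(\omega(h)\varphi)(t^{-1}x)
\]
over $t\in E^1(F)\backslash E^1(\A_F)$, for the Haar measure of total mass one
\cite[Theorem 4.2]{Ic}.

For $y\in\cY_j$, let $\cE_j(\vec\tau,s,\phi)$ be the Eisenstein series of
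$M_y\otimes\Q$. Here $\phi\in S_M$ is assumed invariant under the norm one
units of $\widehat\co_E$, so that it may be moved to $M_y'/M_y$ by any
$\co_E$-linear isometry $\widehat M\cong\widehat M_y$. For $y\in\cY_\fq$ with
$\fq$ nonsplit over $F$, let $\cE_\fq(\vec\tau,s)$ be the Eisenstein series of
the characteristic function of $\widehat M_y$. These series depend only on
local isometry classes. By \S\ref{ss:cycles} and Proposition \ref{prop:local},
they do not depend on the point $y$ of the fiber.

\begin{lemma}\label{lem:SW}
We have
\begin{align*}
\frac\nu2\,\cE_j(\vec\tau,0,\phi)
&=\wsum_{y\in\cY_j}v_j\sum_{x\in M_y'}\phi(x)\,q^{\sQ(x)}
e^{4\pi v_j\sigma_j(\sQ(x))},\\
\frac\nu2\,\cE_\fq(\vec\tau,0)
&=\wsum_{y\in\cY_\fq}\ \sum_{x\in M_y}q^{\sQ(x)}.
\end{align*}
\end{lemma}

\begin{proof}
A finite idele $t$ of norm one generates a fractional ideal $\mathfrak c$ with
$\mathfrak c\overline{\mathfrak c}=\co_E$. Serre's construction
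$A_1\mapsto\mathfrak c\otimes_{\co_E}A_1$ preserves the CM type, the principal
polarization and the isometry classes of the Tate modules. It is therefore an
automorphism of $\cY$, and it replaces $M_y$ by $tM_y$. Consequently the right
hand sides do not change if each summand is replaced by its average over $t$.
Now apply the Siegel--Weil formula to each summand.
\end{proof}


\subsection{The central derivative}

We begin with the archimedean places. Let $\Low_j$ be the operator $\Low$ in
the variable $\tau_j$. From $\Low(v^{s/2})=\frac s2v^{s/2+1}$ we get, term by
term, $\Low_j\cE=\frac s2\cE_j$. Hence
\begin{equation}\label{lower}
\Low_j\,\cE'(\vec\tau,0,\phi)=\tfrac12\,\cE_j(\vec\tau,0,\phi).
\end{equation}

\begin{proposition}\label{prop:arch}
If $\alpha\gg0$, then $a(\alpha,\vec v)=a(\alpha)$ is independent of $\vec v$.
If $\sigma_j(\alpha)<0$, then $a(\alpha,\vec v)$ depends only on $v_j$, and
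tends monotonically to $0$ as $v_j\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{lower} and Lemma \ref{lem:SW},
\[
v_i\frac{\partial}{\partial v_i}a(\alpha,\vec v)
=\rho_i(\alpha)\,e^{4\pi v_i\sigma_i(\alpha)},
\]
where $\rho_i(\alpha)\geq0$ is the average number of representations of
$\alpha$ by the $M_y$ with $y\in\cY_i$. For $\alpha\ne0$ it vanishes unless
$\alpha$ is negative at $\sigma_i$ and nowhere else. This proves the first
claim. If $\sigma_j(\alpha)<0$, it shows that $a(\alpha,\vec v)$ is a function
of $v_j$ that approaches a finite limit monotonically. The limit is $0$,
because $\cE'$ has moderate growth while $|q^\alpha|$ grows exponentially in
$v_j$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $\alpha\gg0$, then $\nu\,a(\alpha)=-I(\alpha)$.
\end{proposition}

\begin{proof}
The line $M\otimes\Q$ fails to represent $\alpha$ at exactly one archimedean
place. By the product formula it also fails at some prime $\fp$, which is
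necessarily nonsplit. Let $\fq$ be the prime above $\fp$, and put
$N=\Nm(\fp)$ and $k=\ord_\fp(\alpha\fd_F)$. By Proposition \ref{prop:local}(1),
only the fiber $\cY_\fq$ contributes to $I(\alpha)$. Writing a subscript
$\alpha$ for the coefficient of $q^\alpha$, we get from
Proposition \ref{prop:local}(2) and Lemma \ref{lem:SW} that
\begin{equation}\label{Ialpha}
I(\alpha)=\nu\cdot\frac{k+1}2\log N\cdot\cE_{\fq,\alpha}(0).
\end{equation}

The coefficients $\cE_\alpha(s,\phi_0)$ and $\cE_{\fq,\alpha}(s)$ are products
of local Whittaker integrals, and their factors agree away from $\fp$. Let
$M^+=M_\fp$, and let $M^-=M_{y,\fp}$ for some $y\in\cY_\fq$. The two hermitian
lines have opposite Weil indices. Up to a common nonzero constant, the factors
at $\fp$ are therefore
\[
W^\pm(s)=\pm\int_{F_\fp}\max(1,|b|)^{-s}
\int_{M^\pm}\psi\big(b(\sQ(x)-\alpha)\big)\,dx\,db,
\]
with self-dual measures.

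On either line, the image of $dx$ under $\sQ$ is $c$ times the additive Haar
measure on the set of values of $\sQ$, for some $c>0$. Indeed, $E_\fq^\times$
acts transitively on the nonzero values and scales the two measures alike. The
constant $c$ is the same for both lines, because multiplying $\sQ$ by $\beta$
multiplies $dx$ by $|\beta|$. Now insert
\[
\max(1,|b|)^{-s}=(1-N^{-s})\sum_{j\ge0}N^{-js}\,\bm 1_{\fp^{-j}}(b)
\]
and integrate over $b$. The result is
\[
W^\pm(s)=\pm c\,(1-N^{-s})\sum_{j\ge0}P_j^\pm N^{-js},
\]
where $P_j^\pm$ is the proportion of the coset
$\alpha+\fp^j\fd_F^{-1}\subset F_\fp$ that is represented by $M^\pm$.

If $k<0$, every $P_j^\pm$ is zero, and so are both sides of the proposition.
Assume $k\ge0$. By Proposition \ref{prop:local}(1), $M^+$ and $M^-$ represent
exactly the elements of $\fd_F^{-1}$ in the two respective cosets of the norm
group. Since $E_\fq/F_\fp$ is at most tamely ramified, $1+\fp$ consists of
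norms. Hence $P_j^+=0$ and $P_j^-=1$ for $j>k$.

For $j\le k$ the coset is the ideal $\fp^j\fd_F^{-1}$. If $\fp$ is ramified,
multiplication by a unit that is not a norm shows that $P_j^+=1/2$. If $\fp$ is
inert, then $k$ is odd, and multiplication by a uniformizer shows that
$P_j^++P_{j+1}^+=1$ for $j<k$. In both cases $\sum_jP_j^+=(k+1)/2$, and so
\[
W^+(s)=c\,\frac{k+1}2\log N\cdot s+O(s^2),\qquad W^-(s)=-c+O(s).
\]
Differentiate the identity
$\cE_\alpha(s,\phi_0)=\cE_{\fq,\alpha}(s)\,W^+(s)/W^-(s)$ at $s=0$, and compare
with \eqref{Ialpha}.
\end{proof}


\section{Arithmetic theta lifts and derivatives of $L$-functions}

In this section we eliminate the two quantities that have not been computed,
namely $C$ and $a(0,\vec v)$, and prove Theorems \ref{thmA} and \ref{thmB}.


\subsection{The choice of a harmonic form}

Let $f$ be a linear combination of the $f_m$, and let $H$ be a smooth function
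that transforms with weight $n$ under $\omega_L^\vee$. The form $\{f,H\}d\tau$
is invariant under $\SL_2(\Z)$, and its differential is $-\Low\{f,H\}\,d\mu$.
Stokes' theorem gives
\begin{equation}\label{stokes}
\int_{\mathcal F_T}\{f,\Low H\}\,d\mu
+\int_{\mathcal F_T}\{\overline{\xi(f)},H\}\,v^n\,d\mu
=\int_0^1\{f,H\}(u+iT)\,du.
\end{equation}

\begin{proposition}\label{prop:choice}
Let $g\in S_n(\Gamma_0(D),\chi_\kk^n)$. There are complex numbers
$c_1,c_2,\dots$, almost all zero, such that
\begin{equation}\label{choice}
\widehat\theta(g)=\sum_{m>0}c_m\widehat\cZ(m),\qquad\sum_{m>0}c_mr(m)=0,
\end{equation}
and such that $f=\sum_{m>0}c_mf_m$ satisfies $\xi(f)=\tilde g$ and $\ct(f)=0$.
\end{proposition}

\begin{proof}
Modular forms of distinct weights are linearly independent. In particular the
finite-dimensional space $M_n(\Gamma_0(D),\chi_\kk^n)$ embeds in $\C[[q]]/\C$.
In the small case $\vartheta=\sum_mr(m)q^m$ has weight $n-1$, so its class lies
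outside the image. In the big case its class is zero. Either way, the
functional $h\mapsto\langle h,g\rangle_\Pet$ extends to the span of the image
and $\vartheta$ so as to vanish on $\vartheta$. A functional on a
finite-dimensional subspace of $\C[[q]]/\C$ is a finite combination of
coefficients. We thus find $c_m$ with $\sum_{m>0}c_mr(m)=0$ and
\begin{equation}\label{represent}
\langle h,g\rangle_\Pet=\sum_{m>0}c_mh_m\qquad\text{for all }
h=\sum_{m\geq0}h_mq^m\in M_n(\Gamma_0(D),\chi_\kk^n).
\end{equation}
Applying this to $\widehat\phi$ gives \eqref{choice}.

Now let $H\in M_n(\omega_L^\vee)$. Its component $h=\{\phi_0,H\}$ lies in
$M_n(\Gamma_0(D),\chi_\kk^n)$, and unfolding the sum that defines $\tilde g$
gives $\langle h,g\rangle_\Pet=\langle H,\tilde g\rangle_\Pet$. Let
$T\to\infty$ in \eqref{stokes} and use \eqref{represent}:
\[
\langle H,\xi(f)\rangle_\Pet=\langle H,\tilde g\rangle_\Pet+\{\ct(f),H(\infty)\}.
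\]
Taking $H$ cuspidal shows that $\xi(f)=\tilde g$. It follows that
$\{\ct(f),H(\infty)\}=0$ for every $H$. The function $\ct(f)$ on $L'/L$ is even
and is supported on isotropic cosets. As $n\ge3$, for each isotropic coset $x$
there is a holomorphic Eisenstein series $H$ whose constant term is
$\phi\mapsto\phi(x)+\phi(-x)$; see \cite[\S1.2]{Br}. Hence $\ct(f)=0$.
\end{proof}


\subsection{A central derivative formula}

We identify $S_L$ with $S_M\otimes S_\Lambda$. In the big case
$\theta_\Lambda=1$.

\begin{theorem}\label{thm:main}
In the small case and in the big case,
\[
[\widehat\theta(g):\cY]=-\frac1d\deg_\C(\cY)\cdot
\frac d{ds}\langle\cE(s)\otimes\theta_\Lambda,\tilde g\rangle_\Pet\Big|_{s=0}.
\]
\end{theorem}

\begin{proof}
Choose $c_m$ and $f$ as in Proposition \ref{prop:choice}, and put
\[
H(\tau)=\cE'(\tau,0)\otimes\theta_\Lambda(\tau),\qquad
X=\sum_{m>0}c_m\sum_{\alpha\gg0}a(\alpha)\,r(m-\Tr\alpha).
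\]
Apply Propositions \ref{prop:intersection} and \ref{prop:finite} to
\eqref{choice}, and use \eqref{truncated} with $z=y$. The constant $C$ and the
terms in $\log T$ cancel, leaving
\[
[\widehat\theta(g):\cY]=-\nu X+\lim_{T\to\infty}\int_{\mathcal F_T}\
\wsum_{y\in\cY(\C)}\{f,\theta(\tau,y)\}\,d\mu.
\]
For $y\in\cY_j$ the series $\theta(\tau,y)$ is the product of $\theta_\Lambda$
with the theta series of $M_y$ from Lemma \ref{lem:SW}, restricted to the
diagonal. The values of $f$ are $\Delta$-invariant, so that lemma applies to
them. Summing \eqref{lower} over $j$ shows that the integrand is
$\nu\{f,\Low H\}$. By \eqref{stokes},
\[
[\widehat\theta(g):\cY]=-\nu X-\nu\langle H,\tilde g\rangle_\Pet
+\nu\lim_{T\to\infty}\int_0^1\{f,H\}(u+iT)\,du .
\]

We claim that the last limit is $X$. Since $\ct(f)=0$, the difference
$f-\sum c_m\phi_0q^{-m}$ decays exponentially, while $H$ has moderate growth.
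Up to $o(1)$ the integral is therefore the absolutely convergent sum
\[
\sum_{m>0}c_m\sum_{\alpha\in F}a\big(\alpha,(T,\dots,T)\big)\,r(m-\Tr\alpha).
\]
The terms with $\alpha=0$ cancel by \eqref{choice}. Those with $\alpha\gg0$
give $X$. The sum of the others tends to $0$, by Proposition \ref{prop:arch}
and dominated convergence. Thus
$[\widehat\theta(g):\cY]=-\nu\langle H,\tilde g\rangle_\Pet$, which is the
assertion.
\end{proof}


\subsection{The proofs of Theorems \ref{thmA} and \ref{thmB}}

In the big case $d=n$, and Theorem \ref{thm:main} is Theorem \ref{thmB}.

In the small case $d=1$. Since
$P(\Q)\backslash\SL_2(\Q)=P(\Z)\backslash\SL_2(\Z)$, we have
\[
\cE(\tau,s)\otimes\theta_\Lambda(\tau)
=\sum_{\gamma\in P(\Z)\backslash\SL_2(\Z)}
\big(v^{s/2}\theta_\Lambda\big)\big|_{n,\omega_L^\vee}\,\gamma ,
\]
where on the right $\theta_\Lambda$ takes values in $S_L^\vee$ by restriction
of functions from $L'/L$ to $\Lambda'/\Lambda$. For $\mathrm{Re}(s)$ large the
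integral \eqref{pet} unfolds to
\[
\langle\cE(s)\otimes\theta_\Lambda,\tilde g\rangle_\Pet
=\int_0^\infty\!\!\int_0^1\{\overline{\tilde g},\theta_\Lambda\}\,
v^{\frac s2+n-2}\,du\,dv=L(\tilde g,\theta_\Lambda,s).
\]
By analytic continuation, Theorem \ref{thm:main} is then Theorem \ref{thmA}.
\qed


\end{document}
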